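\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{conj}[theo]{Conjecture}
\newtheorem*{lemmaprime}{Lemma~\ref{lemma:rooted}$'$}

\title{A short proof of the Bernshteyn--Kostochka bound for graphs with no $(k+1)$-connected subgraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mader conjectured that a graph of large order $n$ with no $(k+1)$-connected subgraphs has at most $\frac32\left(k-\frac13\right)(n-k)$ edges. Bernshteyn and Kostochka obtained the bound $\frac{19}{12}k(n-k)$ for all $k\geq 2$ and $n\geq\frac{5k}{2}$. In this note, we give a short, self-contained proof of their theorem. It rests on an extension of a lemma of Matula: in such a graph, at least $\frac13\left((n-k)^2-|S|^2-1\right)$ non-edges have an end outside any given vertex set $S$.
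\end{abstract}

\section{Introduction}

We work with finite simple graphs. The vertex and edge sets of a graph $G$ are written $V(G)$ and $E(G)$. Given $U\subseteq V(G)$, we write $G[U]$ for the subgraph induced by $U$ and $G-U$ for the result of deleting $U$. A \emph{non-edge} is an unordered pair of distinct nonadjacent vertices.

A graph is \emph{$(k+1)$-connected} if it has at least $k+2$ vertices and stays connected whenever $k$ of them are deleted. Thus, if $G$ has at least $k+2$ vertices and is not $(k+1)$-connected, then it has a \emph{separation}: a partition $(X,T,Y)$ of $V(G)$ in which $|T|=k$, the sets $X$ and $Y$ are nonempty, and no edge joins $X$ to $Y$. The following problem goes back to Mader~\cite{Mader72}.
\begin{quote}
How many edges force a $(k+1)$-connected subgraph in a graph of order $n$?
\end{quote}
For $k=1$, the graphs avoiding such subgraphs are the forests, so we fix $k\geq2$ throughout.

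For a lower bound, let $k$ divide $n$, take $\frac nk-1$ disjoint copies of $K_k$, and join all their vertices to $k$ new, pairwise nonadjacent vertices. The resulting graph has $\frac32\left(k-\frac13\right)(n-k)$ edges and no $(k+1)$-connected subgraphs. Mader, who found this construction, expected it to be extremal.

\begin{conj}[Mader~\cite{Mader79}]\label{conj:Mader}
If $n$ is large enough in terms of $k$, then every graph with $n$ vertices and more than $\frac32\left(k-\frac13\right)(n-k)$ edges has a $(k+1)$-connected subgraph.
\end{conj}

Upper bounds of the form $ck(n-k)$ were proved by Mader with $c=1+\frac1{\sqrt2}$, by Yuster~\cite{Yuster} with $c=\frac{193}{120}$, and by Bernshteyn and Kostochka~\cite{BK} with $c=\frac{19}{12}$. Carmesin~\cite{Carmesin} and Krone~\cite{Krone} studied the variant in which the subgraph must also be large. For $k\geq5$ and $n\geq2.2k$, Krone's work gives the bound $1.5545\,k(n-k)+\frac19k^2$, which beats that of~\cite{BK} once $n$ exceeds about $4.85k$. His induction carries a family of vertex sets and an auxiliary real parameter, and its base cases need a separate analysis.

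Here we give a short proof of the result of~\cite{BK} in its whole range. We use the normalization from that paper: the \emph{weight} of a vertex set $U$ is $w(U):=\frac1k|U|$, and the \emph{edge weight} of a graph $G$ is $e(G):=\frac1{k^2}|E(G)|$.

\begin{theo}[Bernshteyn and Kostochka~\cite{BK}]\label{theo:main}
If $k\geq2$ and $G$ is a graph with $w(V(G))=\gamma\geq\frac52$ and $e(G)>\frac{19}{12}(\gamma-1)$, then $G$ has a $(k+1)$-connected subgraph.
\end{theo}

Like Mader, Yuster, and Bernshteyn and Kostochka, we take a separation $(A,S,B)$ of a smallest counterexample and count the edges meeting the smaller side $A$. Most of~\cite{BK} is devoted to the range $1<w(A)<\frac32$. It is handled there by finding many vertices of $S$ with few neighbors in $A$, applying a lemma of Matula~\cite{Matula} to suitable subgraphs, and optimizing several functions of two variables. Lemma~\ref{lemma:rooted} below replaces all of this, and it contains Matula's lemma as a special case.

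The closest earlier work, besides Matula's, is~\cite{Krone}. Krone already strengthens the induction by leaving out the pairs inside prescribed vertex sets, and differences of squares like those below appear in one of his optimization lemmas. The point of this note is that a single prescribed set can be carried through Matula's bound with the help of one algebraic identity, and that Theorem~\ref{theo:main} then follows in a few lines.

\section{Proof of Theorem~\ref{theo:main}}

Matula~\cite{Matula} showed that a graph with $k+x$ vertices, $x\geq1$, and no $(k+1)$-connected subgraphs has at least $\frac13(x^2-1)$ non-edges. When we count the edges meeting one side of a separation, the non-edges inside the separator are of no use. We therefore prove a version of this bound that disregards them.

\begin{lemma}\label{lemma:rooted}
Let $H$ be a graph with $k+x$ vertices, $x\geq1$, and no $(k+1)$-connected subgraphs. If $S\subseteq V(H)$ and $|S|=s$, then at least $\frac13(x^2-s^2-1)$ non-edges of $H$ are not contained in $S$.
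\end{lemma}

\begin{proof}
We use induction on $x$. For $x=1$ the bound is nonpositive. For $x\geq2$, take a separation $(X,T,Y)$ of $H$ and put
\[
a:=|X|,\qquad b:=|Y|,\qquad p:=|X\cap S|,\qquad q:=|Y\cap S|.
\]
Then $x=a+b$ and $s\geq p+q$. By symmetry, we may assume that $a^2-p^2\leq b^2-q^2$. The numbers $a^2-p^2$ and $ab-pq$ are nonnegative, and
\[
(ab-pq)^2\,=\,(a^2-p^2)(b^2-q^2)+(aq-bp)^2\,\geq\,(a^2-p^2)^2.
\]
(This identity underlies the simplest case of Acz\'el's reverse Cauchy--Schwarz inequality.) Hence
\begin{equation}\label{eq:aczel}
a^2-p^2\,\leq\,ab-pq.
\end{equation}

Among the non-edges not contained in $S$, exactly $ab-pq$ join $X$ to $Y$. By the induction hypothesis for $H-X$ and $S\setminus X$, at least $\frac13\left(b^2-(s-p)^2-1\right)$ others lie in $H-X$. Together these are enough, since $s\geq p+q$ and~\eqref{eq:aczel} give
\begin{align*}
(x^2-s^2)-\left(b^2-(s-p)^2\right)&\,=\,a^2+2ab+p^2-2ps\\
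&\,\leq\,(a^2-p^2)+2(ab-pq)\,\leq\,3(ab-pq).\qedhere
\end{align*}
\end{proof}

In terms of weights, the lemma takes the following form.

\begin{lemmaprime}
Let $H$ be a graph with $w(V(H))=1+\xi>1$ and no $(k+1)$-connected subgraphs. If $S\subsetneq V(H)$ and $w(S)=\sigma$, then
\begin{equation}\label{eq:rooted}
e(H)-e(H[S])\,\leq\,\frac12+\xi+\frac{\xi^2-\sigma^2}{6}.
\end{equation}
In particular,
\begin{equation}\label{eq:plain}
e(H)\,\leq\,\frac12+\xi+\frac{\xi^2}{6}\,=\,\frac{19}{12}\xi+\frac{(2-\xi)(3-2\xi)}{12}.
\end{equation}
\end{lemmaprime}

\begin{proof}
Let $n:=|V(H)|$ and $s:=|S|$. By Lemma~\ref{lemma:rooted} and the inequality $n-s\geq1$,
\[
|E(H)|-|E(H[S])|\,\leq\,\binom n2-\binom s2-\frac{(n-k)^2-s^2-1}{3}\,\leq\,\frac{n^2-s^2}{2}-\frac{(n-k)^2-s^2}{3}.
\]
Division by $k^2$ gives~\eqref{eq:rooted}, and~\eqref{eq:plain} is the case $S=\emptyset$.
\end{proof}

Now suppose that Theorem~\ref{theo:main} fails. Let $G$ be a counterexample of minimum order, with $w(V(G))=\gamma$. As $|V(G)|\geq\frac52k\geq k+2$, there is a separation $(A,S,B)$ of $G$. Write $\alpha:=w(A)$ and $\beta:=w(B)$, naming the sides so that $\alpha\leq\beta$. Then $\alpha+\beta=\gamma-1\geq\frac32$ and
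\begin{equation}\label{eq:counter}
e(G)\,>\,\frac{19}{12}(\alpha+\beta).
\end{equation}
The first two reductions are the same as in~\cite{BK}.

\begin{lemma}\label{lemma:sizes}
$\alpha+\beta>2$ and $\alpha<\frac32$.
\end{lemma}

\begin{proof}
The product $(2-\xi)(3-2\xi)$ is nonpositive for $\frac32\leq\xi\leq2$. So if $\alpha+\beta\leq2$, then~\eqref{eq:plain} for $H=G$ contradicts~\eqref{eq:counter}. If $\alpha\geq\frac32$, then also $\beta\geq\frac32$, and the minimality of $G$ gives
\[
e(G)\,\leq\,e(G[A\cup S])+e(G[B\cup S])\,\leq\,\frac{19}{12}\alpha+\frac{19}{12}\beta,
\]
again contrary to~\eqref{eq:counter}.
\end{proof}

For the edges meeting $A$, we now obtain the coefficient $\frac32$ that appears in Conjecture~\ref{conj:Mader}.

\begin{lemma}\label{lemma:side}
$e(G)-e(G-A)\leq\frac32\alpha$.
\end{lemma}

\begin{proof}
The edges meeting $A$ are precisely the edges of $G[A\cup S]$ not contained in $S$. If $\alpha\leq1$, their weight is at most $\frac12\alpha^2+\alpha\leq\frac32\alpha$. Otherwise $1<\alpha<\frac32$, and~\eqref{eq:rooted} with $\xi=\alpha$ and $\sigma=1$ bounds their weight by
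\[
\frac12+\alpha+\frac{\alpha^2-1}{6}\,=\,\frac32\alpha-\frac{(\alpha-1)(2-\alpha)}{6}\,\leq\,\frac32\alpha.\qedhere
\]
\end{proof}

Combining Lemma~\ref{lemma:side} with~\eqref{eq:counter}, we get
\begin{equation}\label{eq:rest}
e(G-A)\,>\,\frac{19}{12}\beta+\frac{\alpha}{12}.
\end{equation}
The vertex set of $G-A$ has weight $1+\beta$, so the minimality of $G$ forces $\beta<\frac32$. Since $2\beta\geq\alpha+\beta>2$ by Lemma~\ref{lemma:sizes}, we have $0<2-\beta<\alpha$ and $0<3-2\beta<1$. Now~\eqref{eq:plain} for $H=G-A$ yields
\[
e(G-A)\,\leq\,\frac{19}{12}\beta+\frac{(2-\beta)(3-2\beta)}{12}\,<\,\frac{19}{12}\beta+\frac{\alpha}{12}.
\]
This contradicts~\eqref{eq:rest}, and Theorem~\ref{theo:main} is proved.

\begin{thebibliography}{9}

\bibitem{BK}
A.~Bernshteyn and A.~Kostochka, On the number of edges in a graph with no $(k+1)$-connected subgraphs, \emph{Discrete Math.} 339 (2016), 682--688.

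\bibitem{Carmesin}
J.~Carmesin, Large highly connected subgraphs in graphs with linear average degree, preprint, arXiv:2003.00942.

\bibitem{Krone}
M.~Krone, Sufficient average degree conditions for the existence of large highly connected subgraphs, preprint, arXiv:2511.08256.

\bibitem{Mader72}
W.~Mader, Existenz $n$-fach zusammenh\"angender Teilgraphen in Graphen gen\"ugend gro\ss er Kantendichte, \emph{Abh. Math. Sem. Univ. Hamburg} 37 (1972), 86--97.

\bibitem{Mader79}
W.~Mader, Connectivity and edge-connectivity in finite graphs, in: \emph{Surveys in Combinatorics}, London Math. Soc. Lecture Note Ser. 38, Cambridge University Press, 1979, 66--95.

\bibitem{Matula}
D.~W.~Matula, Ramsey theory for graph connectivity, \emph{J. Graph Theory} 7 (1983), 95--103.

\bibitem{Yuster}
R.~Yuster, A note on graphs without $k$-connected subgraphs, \emph{Ars Combin.} 67 (2003), 231--235.

\end{thebibliography}

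\end{document}
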